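\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\HF}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\DD}{\mathsf D}
\title[Half-factorial class groups of infinite rank]{The half-factorial realization problem for class groups of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

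\begin{document}
\begin{abstract}
We characterize the abelian groups of infinite torsion-free rank that
are class groups of half-factorial Dedekind domains. Such a group
occurs if and only if it is the class group of some Krull monoid of
finite elasticity. Thus a class group of infinite rank either allows
elasticity one or forces infinite elasticity. We decide between these
cases by a finiteness condition on minimal zero-sum sequences, and show
that the outcome depends only on the rank and the torsion subgroup. In
countably infinite rank, the condition is that the torsion subgroup be
generated by an ascending sequence of sets with finite Davenport
constant. As an application, the group
$\Z^{(\N)}\oplus t\bigl(\prod_{n\ge1}(\Z/p^n\Z)^{\N}\bigr)$ is the class
group of a half-factorial Dedekind domain if and only if the continuum
hypothesis holds. Realizability of an explicitly given group can
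therefore be independent of ZFC.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

The \emph{elasticity} of an atomic domain is the supremum of the ratios
$l/k$ for which a product of $k$ irreducibles is also a product of $l$
irreducibles. The domains of elasticity one are called
\emph{half-factorial} \cite{Zaks}. For a ring of algebraic integers the
class group determines the elasticity, and by Carlitz's theorem the
value one occurs only for class numbers one and two \cite{Carlitz}. For
a general Dedekind domain the class group may be any abelian group
\cite{Claborn}, and the prime ideals may be placed in any set of classes
that generates it as a monoid \cite{Grams}.

It was long unknown whether this freedom always suffices to reach
elasticity one; see \cite[Problem~15]{GKL}. After work of Michel and
Steffan \cite{MichelSteffan}, Geroldinger and G\"obel realized all
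countable groups, all Warfield groups, and all groups having a free
subgroup of full rank with Warfield quotient
\cite[Section~5]{GeroldingerGoebel}. Kim recently showed that the answer
is negative: the torsion subgroup of $\prod_{n\ge1}\Z/p^n\Z$ cannot be
realized \cite[Theorem~3.6]{Kim}. That paper ends with the problem that
now replaces the original one.
\begin{quote}
Which abelian groups are class groups of half-factorial Dedekind
domains?
\end{quote}

We answer this question for the groups of infinite torsion-free rank.
For them, the exact equality of factorization lengths is no harder to
achieve than a bound on their ratios. Finite elasticity has been studied
in depth for a fixed set of classes in a finitely generated group
\cite{Grynkiewicz}. Here the group is fixed and the set is allowed to
vary.

Write $r_0(G)$ for the torsion-free rank of $G$ and $tG$ for its torsion
subgroup. The \emph{Davenport constant} of a subset is the supremum of
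the lengths of the minimal zero-sum sequences over it. For a monoid $M$,
let $\rho_k(M)$ be the supremum of the lengths of the factorizations of
products of $k$ atoms. Call a chain $S_0\subseteq S_1\subseteq\cdots$ of
subsets of $G$ \emph{admissible} if
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item its union generates $G$ as a monoid;
\item there is no nonempty zero-sum sequence over $S_0$;
\item for each $n$, the number of terms outside $S_0$ is bounded on the
minimal zero-sum sequences over $S_n$.
\end{enumerate}

\begin{maintheorem}
Let $G$ be an abelian group of infinite torsion-free rank $\kappa$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is the class group of a half-factorial Dedekind domain;
\item $G$ is the class group of a Krull monoid of finite elasticity;
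\item $G$ has an admissible chain;
\item $\Z^{(\kappa)}\oplus tG$ is the class group of a half-factorial
Dedekind domain.
\end{enumerate}
\item If $\kappa=\aleph_0$, these are also equivalent to each of the
following:
\begin{enumerate}[label=\textup{(\alph*)},start=5]
\item $G$ is the class group of a Krull monoid $M$ with
$\rho_k(M)<\infty$ for all $k$;
\item $tG$ is generated by an ascending sequence of sets with finite
Davenport constant.
\end{enumerate}
\item For every prime $p$, the group
\[
 \Z^{(\N)}\oplus t\Bigl(\prod_{n\ge1}(\Z/p^n\Z)^{\N}\Bigr)
\]
satisfies these conditions if and only if $2^{\aleph_0}=\aleph_1$.
\end{enumerate}
\end{maintheorem}

The passage from (b) to (a) has three stages. Linear programming turns
finite elasticity into an admissible chain. We then adjoin countably
many free coordinates, which count the terms of a sequence in each layer
of the chain, together with a rapidly growing sequence of negative
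vectors. An exact packing argument shows that every minimal zero-sum
sequence over the new set contains precisely one negative vector. This
realizes $G\oplus\Z^{(\N)}$, with no assumption on the rank. Finally, a
group of infinite rank absorbs the added coordinates, even when it has
no free direct summand.

Part~(3) follows from two further results on condition (f). The
condition holds whenever the basic subgroups of the primary components
have cardinality at most $\aleph_1$. It fails for the torsion-complete
$p$-group whose basic subgroup has at least $\aleph_2$ cyclic summands
of each order. The threshold is analogous to that in the theorem of
Erd\H{o}s and Kakutani, by which a complete graph is a countable union
of forests exactly when it has at most $\aleph_1$ vertices
\cite{ErdosKakutani}. We do not obtain a characterization for groups of
finite torsion-free rank, and in particular not for torsion groups.

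Section~\ref{sec:preliminaries} collects notation and the known results
that we use. Section~\ref{sec:packing} contains the packing theorem, and
Section~\ref{sec:absorption} completes the proof of part~(1).
Section~\ref{sec:davenport} proves part~(2) and the positive half of
part~(3). The negative half is proved in Section~\ref{sec:obstruction}.

\section{Sequences, elasticity, and realization}\label{sec:preliminaries}

We translate the problem into the language of zero-sum sequences, state
the known closure properties of the realizable groups, and record two
elementary facts about passing to a quotient. For background we refer to
\cite{Fuchs,GHK}.

\subsection{Conventions}

Groups are abelian and additive, and $\N=\{1,2,\ldots\}$. We write
$G^{(I)}$ for a direct sum of copies of $G$ and $G^I$ for a direct
product. For $S\subseteq G$, the subgroup and the submonoid generated by
$S$ are $\langle S\rangle$ and $[S]$. They coincide if $G$ is torsion.

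A \emph{sequence} over $S$ is an element $U$ of the free commutative
monoid $\F(S)$. Its length is $|U|$, its sum is $\sigma(U)$, and its
divisors are its \emph{subsequences}. The sequences with sum zero form
the monoid $\B(S)$. For a subgroup $H$, an \emph{atom modulo $H$} is a
nonempty sequence with sum in $H$ that has no proper nonempty
subsequence with sum in $H$. Every sequence with sum in $H$ is a product
of these. For $H=0$ they are the atoms of $\B(S)$, and we call them
simply \emph{atoms}. Let $\DD_H(S)$ be the supremum of the lengths of
the atoms modulo $H$ over $S$, with the value $1$ if there are none, and
put $\DD(S)=\DD_0(S)$. By Dickson's lemma, $\DD(S)$ is finite for finite
$S$. For a finite group $K$ one has $\DD(K)\le|K|$.

The elasticity of a monoid $M$ is $\rho(M)=\sup_k\rho_k(M)/k$. A set $S$
is \emph{half-factorial} if $\B(S)$ is half-factorial. As in \cite{Kim},
$\HF$ denotes the class of groups $G$ with a half-factorial subset $S$
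such that $[S]=G$.

\subsection{Known realization results}

The first statement is classical; see \cite{Grams} and
\cite[Sections~2.5, 3.4 and~3.7]{GHK}.

\begin{theorem}[Transfer and realization]\label{thm:realization}
Let $M$ be a Krull monoid with class group $G$, and let $S$ be the set
of classes containing prime divisors. Then $[S]=G$, and $M$ and $\B(S)$
have the same sets of lengths. Conversely, every nonempty $S\subseteq G$
with $[S]=G$ arises in this way from a Dedekind domain. In particular,
$G$ is the class group of a half-factorial Dedekind domain if and only
if $G\in\HF$.
\end{theorem}

We need two closure properties. For the first, see
\cite[Lemma~3.5 and Theorem~5.3]{GeroldingerGoebel} or
\cite[Lemma~2.5 and Corollary~4.5]{Kim}. The second is
\cite[Proposition~3.7]{GeroldingerGoebel} when the quotient is torsion.
We use the general form, which is \cite[Theorem~4.1]{Kim}.

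\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item The class $\HF$ contains all free groups and all divisible groups,
and it is closed under direct sums.
\item If $F$ is a free subgroup of $G$ and $G/F\in\HF$, then $G\in\HF$.
\end{enumerate}
\end{proposition}

\subsection{Atoms modulo a subgroup}

The following standard observations compare atoms modulo two nested
subgroups. The first also appears in the proof of
\cite[Lemma~4.7]{Kim}.

\begin{lemma}\label{lem:atoms}
Let $H\subseteq V$ be subgroups of $G$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item Let $U$ be an atom modulo $V$, and let $C$ be a sequence over $V$
with $\sigma(UC)\in H$. Then $UC'$ is an atom modulo $H$ for some
subsequence $C'$ of $C$.
\item Let $S\subseteq G$. If the sums of the atoms modulo $V$ over $S$
lie, modulo $H$, in a subgroup of $V/H$ of order $m$, then
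$\DD_H(S)\le m\,\DD_V(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), factor $UC$ into atoms modulo $H$. The part of $U$ lying in any
one factor has sum in $V$, so a single factor contains all of $U$. For
(2), factor an atom modulo $H$ into atoms modulo $V$. The sums of the
factors form a minimal zero-sum sequence in a group of order $m$, so
there are at most $m$ factors.
\end{proof}

\section{Admissible chains and a packing theorem}\label{sec:packing}

We first obtain an admissible chain from finite elasticity. We then
convert any admissible chain into a half-factorial set, at the cost of a
free summand of countable rank. Both steps apply to every abelian group.

\subsection{Weights from finite elasticity}

Anderson and Anderson introduced semi-length functions to bound the
elasticity from above \cite{AndersonAnderson}. We need a converse for
$\B(S)$ in which the function comes from nonnegative weights on the
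elements of $S$.

\begin{proposition}\label{prop:weights}
Let $[S]=G$ and $\rho(\B(S))\le r$, where $r\in\N$. There is a function
$w:S\to[0,r]$ whose additive extension to $\F(S)$ satisfies
\begin{equation}\label{eq:weights}
 1\le w(U)\le r
\end{equation}
for every atom $U$ over $S$. Consequently $G$ has an admissible chain.
\end{proposition}

\begin{proof}
The space $[0,r]^S$ is compact, and each condition \eqref{eq:weights} is
closed. It therefore suffices to treat finitely many atoms
$U_1,\ldots,U_m$. Give weight zero to the elements not occurring in
them. Any nonnegative solution for the remaining weights automatically
has values in $[0,r]$.

Suppose that there is no such solution. By Farkas' lemma over $\Q$,
there are nonnegative integers $a_i,b_i$ such that
\[
 \prod_iU_i^{a_i}\ \text{ divides }\ \prod_iU_i^{b_i}\ \text{ in }\F(S),
 \qquad \sum_ia_i>r\sum_ib_i .
\]
The quotient of the two products has sum zero. Hence a product of
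$\sum_ib_i\ge1$ atoms has a factorization of length at least
$\sum_ia_i$. This contradicts the bound on the elasticity.

Now put $S_0=\{s:w(s)=0\}$ and $S_n=S_0\cup\{s:w(s)\ge1/n\}$. The union
is $S$. By \eqref{eq:weights}, there is no atom over $S_0$, and an atom
over $S_n$ has at most $nr$ terms outside $S_0$.
\end{proof}

\subsection{Exact packing}

In the next proof the old atoms become items with vector sizes, and the
new negative generators become bins. The bins are chosen so that,
whenever some items fill several bins exactly, a subcollection fills the
smallest of those bins exactly.

\begin{theorem}\label{thm:packing}
If $G$ has an admissible chain, then $G\oplus\Z^{(\N)}\in\HF$.
\end{theorem}

\begin{proof}
Let $(S_n)$ be admissible, with union $S$. We may assume that
$0\notin S$. For $s\in S$, let $c(s)$ be the least $n$ with $s\in S_n$.
Put $F=\bigoplus_{k\ge1}\Z e_k$ and $e_0=0$, and write $v_k$ for the
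$k$th coordinate of $v\in F$. Let
\[
 \widetilde S=\{s+e_{c(s)}:s\in S\}\cup\{e_k:k\ge1\}\subseteq G\oplus F.
\]

\emph{Step 1: items and packets.}
An \emph{item} is an atom modulo $F$ over $\widetilde S$. It is either a
single term $e_k$ or the lift of an atom over $S$. Its sum $v\in F$ has
nonnegative coordinates, and $v\ne0$ by (A2). The \emph{level} of the
item is the largest $k$ with $v_k>0$.

A lifted item of level $k$ comes from an atom over $S_k$, and
$\sum_lv_l$ is the number of terms of that atom outside $S_0$. By (A3),
the items of level $k$ therefore have only finitely many different sums.
Choose $t_k\in\N$ bounding both the number of these sums and all their
coordinates. We shall use the following estimate twice.
\begin{enumerate}[label=\textup{(E)},leftmargin=2.6em]
\item If the $l$th coordinates of some items of level $l$ add up to at
most $N$, then there are at most $N$ of these items. Together they
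contribute at most $t_lN$ to any coordinate.
\end{enumerate}

Put $m_0=1$ and $m_k=t_k!\,m_{k-1}$. A \emph{packet} of level $k$ is a
product of $m_k/v_k$ items of level $k$ with the same sum $v$. The $k$th
coordinate of its sum is $m_k$, and the higher coordinates are zero. For
$l<k$, its $l$th coordinate is divisible by $m_l$, because $m_{k-1}$
divides $m_k/v_k$. Any finite collection of items of level $k$ can be
grouped into packets and a remainder whose total $k$th coordinate is at
most $t_km_k$.

\emph{Step 2: choose the bins.}
Put $b_0=0$. For $j\ge1$ define $b_j=\sum_{k=1}^jb_{jk}e_k$ recursively,
choosing $b_{jj},\ldots,b_{j1}$ in this order, so that for $k\le j$
\begin{equation}\label{eq:bins}
 m_k\mid b_{jk},\qquad b_{jk}\ge b_{j-1,k},\qquad
 b_{jk}\ge3t_km_k,\qquad b_{jk}\ge3\sum_{l>k}t_lb_{jl}.
\end{equation}
Here $b_{jl}=0$ for $l>j$. Let
\[
 T=\widetilde S\cup\{-b_j:j\ge1\}.
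\]
Since $-e_j=-b_j+(b_j-e_j)$, the monoid $[T]$ contains $F$. By (A1), it
is all of $G\oplus F$.

\emph{Step 3: count the available packets.}
Consider a zero-sum sequence
\[
 B=Y(-b_{j_1})\cdots(-b_{j_r}),\qquad Y\in\F(\widetilde S),\quad
 j_1\le\cdots\le j_r,\quad r\ge2 .
\]
Put $i=j_1$ and $d=b_{j_1}+\cdots+b_{j_r}$. Since $\sigma(Y)=d\in F$, we
may fix a factorization of $Y$ into items. Let $k\le i$. Items of level
less than $k$ do not contribute to the $k$th coordinate. By (E) and
\eqref{eq:bins}, those of level $k$ contribute at least
\[
 d_k-\sum_{l>k}t_ld_l\ \ge\ \tfrac23d_k\ \ge\ \tfrac43b_{ik}
 \ \ge\ b_{ik}+t_km_k .
\]
Thus they contain at least $b_{ik}/m_k$ disjoint packets of level $k$.

\emph{Step 4: fill the smallest bin.}
We select packets of levels $k=i,i-1,\ldots,1$ so that the $k$th
coordinate of the total selection is $b_{ik}$. Suppose that this has
been done for the levels above $k$, and let $u$ be the $k$th coordinate
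of the selection so far. It is divisible by $m_k$. The selected items of
a level $l>k$ contribute at most $b_{il}$ to the $l$th coordinate, so
(E) gives
\[
 0\le u\le\sum_{l>k}t_lb_{il}\le b_{ik}.
\]
Select $(b_{ik}-u)/m_k$ packets of level $k$. They are available by
Step~3, and they do not change the higher coordinates.

The outcome is a subsequence $Y'$ of $Y$ with sum $b_i$. Then $Y'(-b_i)$
is a proper nonempty zero-sum subsequence of $B$. Hence an atom over $T$
has at most one term of the form $-b_j$. It has at least one, because a
nonempty product of items has nonzero sum. The length of any
factorization in $\B(T)$ is therefore the number of such terms, and $T$
is half-factorial.
\end{proof}

\section{Absorption and the characterization}\label{sec:absorption}

This section removes the free summand from Theorem~\ref{thm:packing}.
We show that, in rank at least $\kappa$, membership in $\HF$ is
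unaffected by changing a subgroup of cardinality at most $\kappa$. The
argument passes through the divisible group
\[
 D_\kappa=(\Q\oplus\Q/\Z)^{(\kappa)},
\]
where $\kappa$ is an infinite cardinal. Note that
$D\oplus D_\kappa\cong D_\kappa$ for every divisible group $D$ of
cardinality at most $\kappa$.

\subsection{Replacing a subgroup by a divisible group}

Attaching a tower of formal roots to a generator does not disturb
half-factoriality. The grouping argument below is the usual one; compare
\cite[Proposition~3.3]{GeroldingerGoebel} and
\cite[Propositions~2.6 and~4.6]{Kim}.

\begin{lemma}\label{lem:roots}
Let $G\in\HF$, and let $H$ be a subgroup with $|H|\le\kappa$. There is a
subgroup $K\supseteq H$ with $|K|\le\kappa$ and
$D_\kappa\oplus G/K\in\HF$.
\end{lemma}

\begin{proof}
Let $S$ be half-factorial with $[S]=G$. Choose $A\subseteq S$ with
$|A|\le\kappa$ such that $K=\langle A\rangle$ contains $H$. Form
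\[
 G^+=\Bigl(G\oplus\bigoplus_{a\in A}\Q\varepsilon_a\Bigr)\Big/
     \langle a-\varepsilon_a:a\in A\rangle .
\]
Then $G$ embeds in $G^+$, with quotient $(\Q/\Z)^{(A)}$. Let $a_n$ be
the image of $\varepsilon_a/n!$. The set
$S^+=S\cup\{a_n:a\in A,\ n\ge2\}$ generates $G^+$ as a monoid.

Let $B\in\B(S^+)$, and give $a_n$ the value $1/n!$. Reduction modulo $G$
shows that, for each $a\in A$, the terms $a_n$ of $B$ have an integer
total value $k_a$. They can be divided into $k_a$ groups of value one.
Indeed, the multiplicity of the term with the largest index $n$ is
divisible by $n$. We merge its occurrences, $n$ at a time, into terms of
value $1/(n-1)!$, and continue downwards.

Replacing each group by the single term $a$ defines a homomorphism
$\theta:\B(S^+)\to\B(S)$. A proper nonempty zero-sum subsequence of
$\theta(B)$ lifts to one of $B$, so $\theta$ sends atoms to atoms. Every
factorization of $B$ thus has the same length as some factorization of
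$\theta(B)$. Hence $G^+\in\HF$.

The image $D$ of $\bigoplus_a\Q\varepsilon_a$ in $G^+$ is divisible, has
cardinality at most $\kappa$, and satisfies $G^+/D\cong G/K$. Therefore
$D_\kappa\oplus G/K\cong D_\kappa\oplus G^+$, and
Proposition~\ref{prop:known}(1) applies.
\end{proof}

In the opposite direction, $D_\kappa$ is a quotient by a free subgroup
of every group whose rank and cardinality are both $\kappa$.

\begin{lemma}\label{lem:free}
If $|K|=r_0(K)=\kappa$, then $K$ has a free subgroup $F$ with
$K/F\cong D_\kappa$.
\end{lemma}

\begin{proof}
List all pairs consisting of an element of $K$ and a prime as
$(h_\alpha,p_\alpha)$, $\alpha<\kappa$. We choose $f_\alpha\in K$
recursively. The subgroup generated by $h_\alpha$ and the earlier
$f_\beta$ has rank less than $\kappa$, so some $e\in K$ has infinite
order modulo it. Put $f_\alpha=h_\alpha+p_\alpha e$.

The $f_\alpha$ form a basis of a free group $F_1$ of rank $\kappa$.
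Since $K=F_1+pK$ for every prime $p$, the quotient $K/F_1$ is divisible.
Let $F$ be the kernel of an epimorphism $F_1\to D_\kappa$. Then $F$ is
free and $K/F\cong D_\kappa\oplus K/F_1\cong D_\kappa$.
\end{proof}

\subsection{The absorption theorem}

The two lemmas allow one subgroup to be exchanged for another.

\begin{theorem}\label{thm:absorption}
Let $\kappa$ be infinite. Let $H\subseteq G$ and $H'\subseteq G'$ be
subgroups of cardinality at most $\kappa$ with $G/H\cong G'/H'$. If
$G\in\HF$ and $r_0(G')\ge\kappa$, then $G'\in\HF$.
\end{theorem}

\begin{proof}
The isomorphism matches the subgroups of $G$ containing $H$ with the
subgroups of $G'$ containing $H'$. It preserves the quotients and the
property of having cardinality at most $\kappa$. We may therefore
enlarge $H$ and $H'$ and assume that $r_0(H')=\kappa$.

Take $K$ from Lemma~\ref{lem:roots}, and let $K'$ be the matching
subgroup of $G'$. Then $|K'|=r_0(K')=\kappa$. Lemma~\ref{lem:free} gives
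a free subgroup $F$ with $K'/F\cong D_\kappa$. Since a divisible
subgroup is a direct summand,
\[
 G'/F\cong D_\kappa\oplus G'/K'\cong D_\kappa\oplus G/K\in\HF .
\]
Proposition~\ref{prop:known}(2) yields $G'\in\HF$.
\end{proof}

\begin{proof}[Proof of part \textup{(1)} of the Main Theorem]
The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c)
follows from Theorem~\ref{thm:realization} and
Proposition~\ref{prop:weights}. Assume (c). Then
$G\oplus\Z^{(\N)}\in\HF$ by Theorem~\ref{thm:packing}. This group has
$G$ as a quotient by a countable subgroup, and $r_0(G)\ge\aleph_0$.
Theorem~\ref{thm:absorption} gives $G\in\HF$, which is (a).

Finally, $|G/tG|=\kappa$, so $G=H+tG$ for a subgroup $H$ of cardinality
$\kappa$. Then
\[
 G/H\cong tG/tH\cong
 (\Z^{(\kappa)}\oplus tG)/(\Z^{(\kappa)}\oplus tH).
\]
Applying Theorem~\ref{thm:absorption} in both directions shows that (a)
and (d) are equivalent.
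\end{proof}

\section{Davenport constants and the torsion subgroup}\label{sec:davenport}

We now express realizability in countably infinite rank by a condition
on the torsion subgroup alone, and verify that condition for a large
class of groups. For an infinite cardinal $\kappa$, call a torsion group
\emph{$\kappa$-Davenport} if it is generated by the union of an upward
directed family of at most $\kappa$ sets, each with finite Davenport
constant. A countable directed family contains a cofinal ascending
sequence. Thus condition (f) says that $tG$ is $\aleph_0$-Davenport.

\subsection{The criterion}

The necessary condition holds in every rank, under a hypothesis weaker
than finite elasticity.

\begin{proposition}\label{prop:necessary}
Let $\kappa$ be infinite and $r_0(G)\le\kappa$. Suppose that $[S]=G$ and
$\rho_k(\B(S))<\infty$ for all $k$. Then $tG$ is $\kappa$-Davenport.
\end{proposition}

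\begin{proof}
We have $|G/tG|\le\kappa$, and the negative of each element of $S$ is a
finite sum of elements of $S$. Hence there is $A\subseteq S$ with
$|A|\le\kappa$ such that $H=[A]$ is a subgroup and $G=H+tG$. Embed $H$
in a divisible group $E$ with $|E|\le\kappa$, and extend the inclusion
to a homomorphism $f:G\to E$.

\emph{Step 1: bound the atoms modulo $H$.}
For finite $X\subseteq E$ and $m\in\N$, put
\[
 S_{X,m}=\{s\in S:f(s)\in X,\ ms\in H\}.
\]
These sets cover $S$. The group $H\cap\langle X\rangle$ is finitely
generated, so it lies in $[A']$ for a finite set $A'\subseteq A$.

Let $U$ be an atom modulo $H$ over $S_{X,m}$. Its sum is fixed by $f$
and so lies in $H\cap\langle X\rangle$. By Lemma~\ref{lem:atoms}(1),
there is an atom $V=UC$ with $C\in\F(A')$. Multiplying every term of $V$
by $m$ gives a zero-sum sequence of length $|V|$ over the finite set
$Z=(mX\cap H)\cup mA'$. It splits into at least $|V|/\DD(Z)$ nonempty
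zero-sum sequences. Replacing each term $ms$ by $m$ copies of $s$ gives
a corresponding splitting of $V^m$. Since $V^m$ is a product of $m$
atoms, we obtain
\[
 |U|\le|V|\le\DD(Z)\,\rho_m(\B(S)).
\]
Thus $\DD_H(S_{X,m})$ is finite.

\emph{Step 2: pass to the torsion subgroup.}
For $s\in S$, choose $s'\in tG$ with $s'-s\in H$. For a finite subgroup
$K$ of $E$, put
\[
 T_{X,m,K}=f^{-1}(K)\cap\bigl(tH\cup\{s':s\in S_{X,m}\}\bigr).
\]
This is a directed family of at most $\kappa$ sets. Its union is
$tH\cup\{s':s\in S\}$, which generates $tG$. An atom modulo $H$ over
$T_{X,m,K}$ has length at most $\DD_H(S_{X,m})$, and its sum lies in the
finite group $H\cap K$. By Lemma~\ref{lem:atoms}(2), $\DD(T_{X,m,K})$ is
finite.
\end{proof}

For $\kappa=\aleph_0$, the packing theorem supplies a converse.

\begin{corollary}\label{cor:sufficient}
If $r_0(G)$ is infinite and $tG$ is $\aleph_0$-Davenport, then
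$G\in\HF$. Moreover, part \textup{(2)} of the Main Theorem holds.
\end{corollary}

\begin{proof}
An ascending sequence of sets with finite Davenport constant that
generates $tG$ becomes an admissible chain for $tG$ when we put
$S_0=\varnothing$. By Theorem~\ref{thm:packing} and
Proposition~\ref{prop:known}(1), condition (d) holds, so $G\in\HF$. This
proves (f)$\Rightarrow$(a). The implication (a)$\Rightarrow$(e) is
trivial. In rank $\aleph_0$, (e)$\Rightarrow$(f) follows from
Theorem~\ref{thm:realization} and Proposition~\ref{prop:necessary}.
\end{proof}

\subsection{Forest orders on a set of generators}

By a \emph{forest order} we mean a partial order in which the elements
below any given element form a finite chain. Todorcevic constructed a
function $\varrho:[\omega_1]^2\to\omega$ such that all the sets
$\{\alpha<\beta:\varrho(\alpha,\beta)\le n\}$ are finite and
\[
 \varrho(\alpha,\gamma)\le
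 \max\{\varrho(\alpha,\beta),\varrho(\beta,\gamma)\},\qquad
 \varrho(\alpha,\beta)\le
 \max\{\varrho(\alpha,\gamma),\varrho(\beta,\gamma)\}
\]
whenever $\alpha<\beta<\gamma$; see \cite{Todorcevic} and
\cite[Section~3.1]{Walks}. Write $\alpha\le_n\beta$ if $\alpha=\beta$,
or if $\alpha<\beta$ and $\varrho(\alpha,\beta)\le n$. These relations
form an increasing sequence of forest orders whose union is the usual
order of $\omega_1$.

We use them to organize a presentation of the group. The last step of
the proof is a deletion argument of the kind used to bound the
tree-depth of a graph \cite{NesetrilOssona}.

\begin{theorem}\label{thm:aleph-one}
Let $P$ be a torsion group with a subgroup $B$ such that
$|B|\le\aleph_1$ and $P/B$ is a direct sum of countable groups. Then $P$
is $\aleph_0$-Davenport.
\end{theorem}

\begin{proof}
\emph{Step 1: choose a triangular presentation.}
Write $P/B=\bigoplus_{\xi\in\Xi}Q_\xi$ with each $Q_\xi$ countable.
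Allowing repetitions, enumerate $B$ as $(g_\alpha)_{\alpha<\omega_1}$,
and choose representatives $g_{(\xi,k)}\in P$, $k\in\N$, of the elements
of $Q_\xi$. Well-order $I=\omega_1\sqcup(\Xi\times\N)$ with $\omega_1$
first and the pairs in lexicographic order.

For $i\in I$, let $m_i$ be the order of $g_i$ modulo the earlier
generators, and fix a relation $R_i$ expressing $m_ig_i$ through them.
For $i=(\xi,k)$, the direct sum decomposition allows us to use only
indices in $\omega_1\cup(\{\xi\}\times\N)$. Choose $\beta_\xi<\omega_1$
above all ordinals occurring in the relations $R_{(\xi,k)}$, $k\in\N$.
Extend $\le_n$ to $I$ by
\[
 (\xi,k')\le_n(\xi,k)\iff k'\le k,\qquad
 \alpha\le_n(\xi,k)\iff\alpha\le_n\beta_\xi .
\]
These are again increasing forest orders. Every index occurring in $R_i$
is $\le_ni$ for all large $n$.

\emph{Step 2: define the ascending sets.}
Let $F_i$ be the smallest subset of $I$ that contains $i$ and, together
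with any $j$, all indices occurring in $R_j$. It is finite, by induction
on the well-order. Choose $n(i)\ge1$ with
\[
 F_i\subseteq L_i:=\{j:j\le_{n(i)}i\}.
\]
Let $I_n$ consist of those $i$ for which $n(i)$, $|L_i|$, and the orders
of all $g_j$ with $j\in F_i$ are at most $n$. The sets $I_n$ increase to
$I$. Fix $n$ and put $J=\bigcup_{i\in I_n}F_i$. It suffices to prove
that $\{g_j:j\in J\}$ has finite Davenport constant.

\emph{Step 3: relate the Davenport constant to a graph.}
In a nontrivial relation among the $g_j$, $j\in J$, the coefficient at
the last index $j$ is divisible by $m_j$. Subtracting a multiple of
$R_j$ lowers the last index and keeps all indices in $J$. Hence the
$R_j$, $j\in J$, are defining relations for
$\langle g_j:j\in J\rangle$.

Join two elements of $J$ if they lie in a common set $F_i$ with
$i\in I_n$. The indices of each defining relation are then pairwise
adjacent. For $X\subseteq J$, put
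\[
 H(X)=\langle g_j:j\in J\setminus X\rangle,\qquad
 d(X)=\DD_{H(X)}(\{g_j:j\in X\}).
\]
The quotient of $\langle g_j:j\in J\rangle$ by $H(X)$ is presented by
deleting the generators outside $X$ from the defining relations. It is
therefore a direct sum indexed by the connected components of $X$.
Consequently, for nonempty $X$,
\begin{equation}\label{eq:deletion}
 d(X)=\sup\{d(C):C\text{ a component of }X\},\qquad
 d(X)\le n\,d(X\setminus\{x\})\quad(x\in X).
\end{equation}
The inequality is Lemma~\ref{lem:atoms}(2), since $g_x$ has order at
most $n$.

\emph{Step 4: delete least elements.}
We prove by induction on $k\ge0$ that $d(X)\le n^{nk}$ whenever
$X\subseteq J$ meets no $F_i$ with $i\in I_n$ and $n(i)>k$. For $k=0$,
the set $X$ is empty and $d(X)=1$.

Let $k\ge1$. Adjacent elements of $X$ are then comparable under
$\le_k$. It follows that a nonempty connected set $C\subseteq X$ has a
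$\le_k$-least element. To see this, let $x$ be minimal in $C$. If
$x\le_ky$ and $z\in C$ is adjacent to $y$, then $z$ is comparable with
$x$ by the forest property, and so $x\le_kz$. Connectedness gives the
assertion.

Delete the least element from every component of $X$, and repeat this on
the remaining set, for $n$ rounds in all. Let $X'$ be what is left. By
\eqref{eq:deletion}, $d(X)\le n^nd(X')$. Each element of $X'$ has at
least $n$ strict $\le_k$-predecessors, one from each round. It cannot
lie in a set $F_i$ with $i\in I_n$ and $n(i)=k$, because $|L_i|\le n$.
The induction hypothesis applies to $X'$ and gives $d(X)\le n^{nk}$.

Taking $X=J$ and $k=n$ completes the proof.
\end{proof}

A $p$-group $P$ has a basic subgroup of cardinality at most
$\max\{\aleph_0,|P/pP|\}$, and the quotient by it is a direct sum of
Pr\"ufer groups \cite{Fuchs}. Applying this to the primary components of
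$tG$, we obtain the following from Theorem~\ref{thm:aleph-one} and
Corollary~\ref{cor:sufficient}.

\begin{corollary}\label{cor:basic}
If $r_0(G)$ is infinite and $|tG/p\,tG|\le\aleph_1$ for every prime $p$,
then $G\in\HF$.
\end{corollary}

These groups are not all obtained by lifting from Warfield groups, and
the assumption on the rank is essential.

\begin{example}\label{ex:beyond}
Let $P=t(\prod_{n\ge1}\Z/p^n\Z)$. Then $P/pP$ is countable and
$P\notin\HF$ \cite[Theorem~3.6]{Kim}. By Theorem~\ref{thm:aleph-one},
$P$ has an admissible chain. Thus (c) does not imply (a) for torsion
groups.

The group $G=\Z^{(\N)}\oplus P^{(\aleph_1)}$ belongs to $\HF$ by
Corollary~\ref{cor:basic}. Every free subgroup $F$ of $G$ is countable,
so $G/F$ has $P$ as a direct summand. Summands of Warfield groups are
Warfield groups and belong to $\HF$
\cite[Theorem~5.1]{GeroldingerGoebel}. Hence $G/F$ is never a Warfield
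group.
\end{example}

\section{Amalgamation and the continuum hypothesis}\label{sec:obstruction}

It remains to find torsion groups that are not $\kappa$-Davenport. We
show that an atom linking two elementary submodels can be copied along a
tree, and that the copies combine into arbitrarily long atoms. In a
sufficiently large torsion-complete group such a link cannot be avoided.

\subsection{Atoms modulo a sum of submodels}

Let $P$ be $\kappa$-Davenport, let $\mathcal S$ be a directed family
witnessing this, and put $S=\bigcup\mathcal S$. Fix a sufficiently large
regular cardinal $\chi$. A \emph{model} will mean an elementary submodel
$N$ of the structure of all sets of hereditary cardinality less than
$\chi$, such that $P,S\in N$ and $\mathcal S\subseteq N$. Any finitely
many objects of that structure lie in a model of cardinality $\kappa$.
For a model $N$, the set $P\cap N$ is the subgroup generated by
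$S\cap N$, and every finite set belonging to $N$ is a subset of $N$.

\begin{lemma}\label{lem:two-models}
Let $N_1,N_2$ be models, and put $H_i=P\cap N_i$. Every atom modulo
$H_1+H_2$ over $S$ has its sum in $H_1\cup H_2$.
\end{lemma}

\begin{proof}
Suppose that $U$ is a counterexample, and write $\sigma(U)=a_1+a_2$ with
$a_i\in H_i$. Neither summand lies in $H_1\cap H_2$. Choose
$C_i\in\F(S\cap N_i)$ with sum $-a_i$, and choose $T\in\mathcal S$
containing all terms of $UC_1C_2$. Let $E$ be the finite group generated
by these terms, and put
\[
 E_i=E\cap H_i,\qquad E_0=E_1\cap E_2 .
\]
Then $U$ is an atom modulo $E_1+E_2$, and the order $q_i$ of $a_i$
modulo $E_0$ is at least two.

\emph{Step 1: find independent copies of $E$.}
Let $\E_0$ be the set of embeddings $\varphi:E\to P$ that fix $E_0$
pointwise and send the terms of $UC_1C_2$ into $T$. Let $\E_{r+1}$
consist of those $\varphi\in\E_r$ with the following property: for
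$i=1,2$ and every finite subgroup $K\supseteq\varphi(E_i)$ of $P$, there
is $\psi\in\E_r$ with
\begin{equation}\label{eq:copy}
 \psi|_{E_i}=\varphi|_{E_i},\qquad \psi(E)\cap K=\varphi(E_i).
\end{equation}
We claim that the inclusion $\iota$ belongs to every $\E_r$.

Regard the domain of all these maps as a copy of $E$ on a finite
ordinal. Each $\E_r$ is then definable from $P$, $T$, the finite map
$\iota|_{E_0}$, and hereditarily finite data. It therefore belongs to
both models. Also $\iota|_{E_i}\in N_i$. Suppose that
$\iota\in\E_r\setminus\E_{r+1}$. For some $i$ there is a finite subgroup
$K\supseteq E_i$ for which \eqref{eq:copy}, with $\varphi=\iota$, has no
solution $\psi\in\E_r$. This assertion has parameters in $N_i$, so we
may take $K\in N_i$. Then $K\subseteq H_i$ and $E\cap K=E_i$. Thus
$\psi=\iota$ is a solution, a contradiction.

\emph{Step 2: amalgamate the copies along a tree.}
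Start with one edge, whose ends have types $1$ and $2$. Repeatedly
choose a leaf, of type $i$ say, and attach to it $q_i-1$ new edges
ending in new vertices of the other type. This produces finite trees
with arbitrarily many edges in which every inner vertex of type $i$ has
degree $q_i$. Fix such a tree, and number its edges $1,\ldots,r$ in
order of creation.

Put $\varphi_1=\iota$. By Step~1 we can successively choose
$\varphi_t\in\E_{r-t}$ as follows. If edge $t$ is attached at a vertex
of type $i$, then $\varphi_t$ agrees on $E_i$ with the embeddings of the
earlier edges at that vertex, and
\[
 \varphi_t(E)\cap\sum_{u<t}\varphi_u(E)=\varphi_t(E_i).
\]
For a vertex $v$ of type $i$, write $\varphi_v$ for the common
restriction to $E_i$ of the embeddings at $v$, and put
$E_v=\varphi_v(E_i)$. Let $V=\sum_vE_v$. Induction on the number of
edges gives the natural decompositions
\begin{equation}\label{eq:amalgam}
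 \Bigl(\sum_t\varphi_t(E)\Bigr)\Big/V\cong\bigoplus_tE/(E_1+E_2),
 \qquad V/E_0=\bigoplus_vE_v/E_0 .
\end{equation}

\emph{Step 3: extract a long atom.}
Let $Z\in\F(T)$ be the product of all $\varphi_t(U)$ and, for every leaf
$v$ of type $i$, the sequence $\varphi_v(C_i)$. A leaf contributes zero
to $\sigma(Z)$, and an inner vertex of type $i$ contributes
$q_i\varphi_v(a_i)\in E_0$. We may therefore factor $Z$ into atoms
modulo $E_0$.

By the first decomposition in \eqref{eq:amalgam}, a factor contains
either all or none of each $\varphi_t(U)$. By the second, the number of
edges it uses at an inner vertex of type $i$ is divisible by $q_i$. It
thus uses all or none of them. Since the tree is connected, one factor
$Z'$ contains every $\varphi_t(U)$, and $|Z'|\ge r$.

If $\sigma(Z')=0$, then $Z'$ is an atom. Otherwise choose a sequence $R$
over $T\cap E$ with sum $-\sigma(Z')$ and $|R|\le|E|$. Each factor in a
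factorization of $Z'R$ into atoms contains a term of $R$. In both cases
$r\le|E|\,\DD(T)$. This is impossible for large $r$.
\end{proof}

The same conclusion follows for any number of models.

\begin{corollary}\label{cor:many-models}
Let $(N_i)$ be a nonempty family of models, and put $H_i=P\cap N_i$.
Every atom modulo $\sum_iH_i$ over $S$ has its sum in $\bigcup_iH_i$.
\end{corollary}

\begin{proof}
Let $U$ be such an atom, and let $J$ be a minimal nonempty finite set of
indices with $\sigma(U)\in\sum_{i\in J}H_i$. Suppose that $J$ contains
distinct $j,k$. By Lemma~\ref{lem:atoms}(1), there is a sequence $C$
over $\bigcup_{i\in J\setminus\{j,k\}}(S\cap N_i)$ for which $UC$ is an
atom modulo $H_j+H_k$. Its sum lies in $H_j$ or in $H_k$, by
Lemma~\ref{lem:two-models}. One of the two indices can then be removed
from $J$, contrary to minimality.
\end{proof}

\subsection{Torsion-complete groups}

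For a prime $p$ and an infinite cardinal $\lambda$, let
\[
 P(\lambda)=t\Bigl(\prod_{m\ge1}(\Z/p^m\Z)^{(\lambda)}\Bigr).
\]
Step~2 of the next proof selects generators all of whose relations are
highly divisible. This adapts an idea from \cite[Lemma~3.2]{Kim}.

\begin{theorem}\label{thm:obstruction}
If $\kappa$ is infinite and $\lambda\ge\kappa^{++}$, then $P(\lambda)$
is not $\kappa$-Davenport.
\end{theorem}

\begin{proof}
Suppose that $P=P(\lambda)$ is $\kappa$-Davenport, and keep the notation
of the preceding subsection. Let $\varepsilon_{m,\alpha}$,
$\alpha<\lambda$, be the standard basis of the $m$th factor.

\emph{Step 1: choose mutually independent coordinates.}
For each $\alpha<\kappa^{++}$, choose a model $N_\alpha$ of cardinality
$\kappa$ containing $\alpha$ and $\lambda$. The free set theorem
\cite{Hajnal} states that a set mapping on $\kappa^{++}$ whose values
have cardinality at most $\kappa$ has a free set of cardinality
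$\kappa^{++}$. Hence there are distinct $\alpha_1,\alpha_2,\ldots$ with
$\alpha_m\notin N_{\alpha_i}$ for $m\ne i$. Put $H_i=P\cap N_{\alpha_i}$
and $H=\sum_iH_i$.

Let $\pi_m:P\to\Z/p^m\Z$ be the coefficient of
$\varepsilon_{m,\alpha_m}$. Call $y\in P$ \emph{thin} if $\pi_m(y)\ne0$
for at most one $m$. Each component of an element of $H_i$ has finite
support contained in $N_{\alpha_i}$. Thus all elements of $H_i$ are
thin. Consider
\[
 x=(p^{m-1}\varepsilon_{m,\alpha_m})_{m\ge1}\in P.
\]
Every $\pi_m(x)$ is nonzero, so $x$ is not a finite sum of thin
elements. On the other hand, $x\in H+p^nP$ for every $n$. Indeed, the
first $n$ components lie in $H$, and the remaining part has a $p^n$th
root of order $p^{n+1}$.

Let $W$ be a subgroup containing $x$ and generated by finitely many
elements of $S$. It is finite. Choose $n$ such that $p^nW=0$ and every
element of $W$ that is not thin has two nonzero coordinates among
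$\pi_1,\ldots,\pi_n$. Put $V=W+H$, and write $x=h+p^{2n}z$ with $h\in H$
and $z\in P$.

\emph{Step 2: express $x$ through highly divisible atoms.}
Choose a minimal finite set $A\subseteq S$ with
$p^nz\in p^n\langle A\rangle+V$. We claim that
\begin{equation}\label{eq:divisible}
 \sum_{s\in A}a_ss\in V,\quad a_s\in\Z
 \qquad\Longrightarrow\qquad p^n\mid a_s\ \text{ for all }s\in A.
\end{equation}
Otherwise, let $p^j$ be the largest power of $p$ dividing all the $a_s$,
so that $j<n$. Multiplication by $p^{n-j}$ gives a relation modulo $V$
among the elements $p^ns$ in which some coefficient is prime to $p$. The
corresponding element could be removed from $A$. This proves
\eqref{eq:divisible}.

Write $p^nz=\sigma(X)+v$ with $X\in\F(A)$ and $v\in V$. Since
$p^nv\in H$, we have $\sigma(X^{p^n})\in x+H\subseteq V$. Factor
$X^{p^n}=Y_1\cdots Y_r$ into atoms modulo $V$. By \eqref{eq:divisible},
\begin{equation}\label{eq:decomposition}
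 x\in H+\sigma(Y_1)+\cdots+\sigma(Y_r),\qquad \sigma(Y_l)\in p^nP .
\end{equation}

\emph{Step 3: obtain thin summands.}
Fix $l$. By Lemma~\ref{lem:atoms}(1), there is $C\in\F(S\cap W)$ such
that $Y_lC$ is an atom modulo $H$. Its sum $y$ is thin, by
Corollary~\ref{cor:many-models}. Put $w=\sigma(C)\in W$. Since
$y-w=\sigma(Y_l)\in p^nP$, we have $\pi_m(w)=\pi_m(y)$ for $m\le n$. The
choice of $n$ shows that $w$ is thin as well.

Thus each $\sigma(Y_l)$ is a difference of two thin elements. By
\eqref{eq:decomposition}, $x$ is a finite sum of thin elements, contrary
to Step~1.
\end{proof}

The obstruction shows that nonrealizable groups exist in every infinite
rank. In countable rank it meets the positive result exactly.

\begin{corollary}\label{cor:threshold}
Let $G$ have infinite torsion-free rank $\kappa$ and torsion subgroup
$P(\lambda)$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
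\item If $\lambda\le\aleph_1$, then $G$ is the class group of a
half-factorial Dedekind domain.
\item If $\lambda\ge\kappa^{++}$, then every Krull monoid $M$ with class
group $G$ has $\rho_k(M)=\infty$ for some $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $B=\bigoplus_m(\Z/p^m\Z)^{(\lambda)}$. If $y\in P(\lambda)$ is
killed by $p^r$, then all its components beyond the $r$th are divisible
by $p$, with roots killed by $p^{r+1}$. Hence
$P(\lambda)=B+pP(\lambda)$, and (1) follows from
Corollary~\ref{cor:basic}. Assertion (2) follows from
Theorem~\ref{thm:realization}, Proposition~\ref{prop:necessary}, and
Theorem~\ref{thm:obstruction}.
\end{proof}

\begin{proof}[Proof of part \textup{(3)} of the Main Theorem]
The product $(\Z/p^n\Z)^{\N}$ is a free $\Z/p^n\Z$-module of rank
$2^{\aleph_0}$. The group in question is therefore
$\Z^{(\N)}\oplus P(2^{\aleph_0})$. Apply Corollary~\ref{cor:threshold}
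with $\kappa=\aleph_0$, according as $2^{\aleph_0}=\aleph_1$ or
$2^{\aleph_0}\ge\aleph_2$.
\end{proof}

\subsection{Concluding remarks}

For a group of infinite torsion-free rank, the least elasticity of a
Dedekind domain with that class group is $1$ or $\infty$. Provided ZFC
is consistent, part~(3) of the Main Theorem gives a group for which ZFC
does not decide between these values. Any description of the whole class
$\HF$ must therefore be sensitive to cardinal arithmetic.

Two questions remain open. In uncountable rank, we do not know whether
finiteness of all the invariants $\rho_k$ suffices for realizability. In
finite rank, Proposition~\ref{prop:weights} and
Theorem~\ref{thm:packing} show that the class group of a Krull monoid of
finite elasticity enters $\HF$ after adding $\Z^{(\N)}$. We do not know
whether this summand can be omitted. By Example~\ref{ex:beyond},
admissible chains alone cannot settle that question.

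\end{document}
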